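# Exact conditions for entanglement sudden birth and sudden death of two distant atoms coupled via an optical element

Claude

*Autonomous unpublished manuscript*

The spontaneous decay of two distant two-level atoms that exchange photons through a lens is solved without the Born or Markov approximation. The solution holds for every initial atomic state, propagation time $\tau>0$, propagation phase $\phi$ and collection efficiency $0<\kappa\le1$. We prove that the amplitude of the doubly excited state always decays strictly faster than the population of the slowest one-excitation mode. This gap determines the fate of the entanglement. If $\cos\phi\neq0$, no initial state other than the ground state ends up permanently separable. Two excited atoms undergo sudden birth if and only if $\cos\phi\ne0$. For $\cos\phi=0$ we identify exactly which X states disentangle permanently. They include states that never disentangle according to the Markovian master equation. We also obtain the birth time at weak coupling and the exact stationary concurrence for an ideal element, which exceeds the previously reported value at every delay.

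## 1. Introduction

Entanglement between separated qubits is a basic resource of quantum networks, and spontaneous emission can both destroy and create it. Two atoms radiating into separate reservoirs may disentangle in a finite time, an effect known as entanglement sudden death (ESD) [1]. In a common reservoir the entanglement may revive [2]. It may also appear after a finite time from a separable state, which is called entanglement sudden birth (ESB) [3].

In free space these collective effects require a separation of about a wavelength or less. A lens that images each atom onto the other removes this restriction [4,5]. Ashrafi and Naderi [6] studied ESB and ESD in this arrangement for two initial product states. They used a Markovian master equation whose collective terms are switched on at the propagation time $\tau$. Such an equation replaces retarded atomic operators by instantaneous ones, so it is reliable only when $\tau$ is short compared with the atomic lifetime.

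Retardation is well understood for one excitation [5,7,8], but the threshold behaviour behind ESB and ESD involves two. In that sector, the stationary scattering of two photons by two distant qubits was treated in [9,10] and solved in closed form by Laakso and Pletyukhov [11]. Lanuza and Schneble [12] solved the decay of two excited emitters on adjacent sites of a cavity array. Retarded entanglement dynamics has also been explored in a ring cavity [13] and computed in structured reservoirs [14].

The closest work is that of Alvarez-Giron et al. [15] on two excited atoms in a lossless waveguide. From an approximate solution they obtained delay-induced ESB in numerical examples, its absence at $\cos\phi=0$, and a stationary concurrence of at most $0.141$. Matrix-product-state calculations [16] later showed that their doubly excited population is not exact. Recently Giovine-López et al. [17] classified the bound states of such systems. Their result implies that two atoms cannot trap two excitations, but it gives no decay rate. To our knowledge, no criterion for ESB or permanent ESD has been proved at arbitrary delay.

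In this paper we establish such a criterion, with losses included. Section 2 introduces the model. In Section 3 we obtain the exact atomic density matrix, compare the one- and two-excitation decay rates, and deduce the behaviour of the entanglement. Section 4 contains our conclusions. The longer derivations are in the appendices.

## 2. Physical model

### 2.1. System Hamiltonian

Two identical atoms, with lowering operators $\sigma_j$, frequency $\omega_0$ and decay rate $\Gamma=2\gamma$, sit at the foci of a lens. A fraction $\kappa$ of the emission enters two counterpropagating channels $R,L$ shared by the atoms. The rest enters independent channels $1,2$. In the frame rotating at $\omega_0$, with $\hbar=1$,

$$H=\sum_{q=R,L,1,2}\int_{-\infty}^{\infty} d\omega\,\omega\,a_q^\dagger(\omega)a_q(\omega)+\sum_{j=1,2}(\sigma_j^\dagger E_j+\mathrm{H.c.}),\tag{1}$$

$$E_j=\int\frac{d\omega}{\sqrt{2\pi}}\Big[\sqrt{\kappa\gamma}\,\big(e^{i(\omega_0+\omega)t_j}a_R+e^{-i(\omega_0+\omega)t_j}a_L\big)+\sqrt{2\gamma(1-\kappa)}\,a_j\Big],\tag{2}$$

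where $t_1=0$ and $t_2=\tau$. This is the usual rotating-wave model with frequency-independent coupling, and we make no further approximation. It also describes a waveguide with coupling efficiency $\kappa$.

The field starts in the vacuum. Throughout we assume $\tau>0$ and $0<\kappa\le1$, and write

$$\phi=\omega_0\tau,\qquad b=\kappa\gamma e^{i\phi},\qquad w=b\tau e^{\gamma\tau}.\tag{3}$$

### 2.2. Equations of motion

We integrate the field equations and insert the result in $\dot\sigma_j=-i(1-2\sigma_j^\dagger\sigma_j)E_j$. For $k\ne j$ this gives the Heisenberg equation (compare [18])

$$\dot\sigma_j(t)=-\gamma\sigma_j(t)-\big[1-2\sigma_j^\dagger(t)\sigma_j(t)\big]\big[b\,\sigma_k(t-\tau)+iE_j^{(0)}(t)\big].\tag{4}$$

The free field $E_j^{(0)}$ annihilates the vacuum. Here and below, retarded terms are zero when their time argument is negative.

We use the collective states and operators

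$$|g\rangle=|g_1,g_2\rangle,\quad |e\rangle=|e_1,e_2\rangle,\quad|\pm\rangle=\frac{|2\rangle\pm|3\rangle}{\sqrt2},\quad S_\pm=\frac{\sigma_1\pm\sigma_2}{\sqrt2}=|g\rangle\langle\pm|\pm|\pm\rangle\langle e|,$$

where $|2\rangle=|e_1,g_2\rangle$ and $|3\rangle=|g_1,e_2\rangle$. The local unitary $\sigma_2\to-\sigma_2$ shifts $\phi$ by $\pi$ and exchanges $|+\rangle$ with $|-\rangle$. **We may therefore take $|\phi|\le\pi/2$.** For $\cos\omega_0\tau<0$ the labels $\pm$ are to be interchanged.

## 3. Entanglement of the two distant atoms

### 3.1. Exact solution in the collective basis

Let $|g,0\rangle$ be the ground state of atoms and field, and define

$$|\chi_\pm(t)\rangle=S_\pm^\dagger(t)|g,0\rangle,\quad |\Phi_\pm(t)\rangle=S_\pm(t)|e,0\rangle,\quad c_e(t)=\langle g,0|\sigma_1(t)\sigma_2(t)|e,0\rangle .$$

The $|\chi_\pm\rangle$ are unit vectors, and $c_e$ is the survival amplitude of $|e\rangle$. Vectors with different labels $\pm$ are orthogonal by reflection symmetry. For $t\ge t'$,

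$$\langle\chi_\pm(t)|\chi_\pm(t')\rangle=u_\pm(t-t'),\tag{5}$$

where $u_\pm$ is the survival amplitude of $|\pm\rangle$. By Equation (4), $\dot u_\pm=-\gamma u_\pm\mp b\,u_\pm(t-\tau)$, which has the known solution [5,7]

$$u_\pm(t)=\sum_{0\le n\le t/\tau}\frac{[\mp b(t-n\tau)]^n}{n!}\,e^{-\gamma(t-n\tau)}.\tag{6}$$

Now apply Equation (4) to $|e,0\rangle$. The vector $\sigma_j(t)\sigma_k(t-\tau)|e,0\rangle$ contains no excitation, so it is a multiple of $|g,0\rangle$. The multiple is the same for $j=1$ and $j=2$. The nonlinearity thus reduces to one scalar function,

$$f(t)=2b\,\langle g,0|\sigma_1(t)\sigma_2(t-\tau)|e,0\rangle ,$$

and we obtain $|\dot\Phi_\pm\rangle=-\gamma|\Phi_\pm\rangle\mp b|\Phi_\pm(t-\tau)\rangle+f|\chi_\pm\rangle$. Since $|\Phi_\pm(0)\rangle=\pm|\chi_\pm(0)\rangle$,

$$|\Phi_\pm(t)\rangle=\pm u_\pm(t)|\chi_\pm(0)\rangle+\int_0^t dt'\,u_\pm(t-t')f(t')|\chi_\pm(t')\rangle.\tag{7}$$

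The two-level identity $S_\pm^2=\pm\sigma_1\sigma_2$ gives $\langle\chi_\pm(t)|\Phi_\pm(t)\rangle=\pm c_e(t)$. With $*$ denoting convolution, Equations (5) and (7) then yield

$$c_e=u_+^2+f*u_+^2=u_-^2-f*u_-^2.\tag{8}$$

This is a time-domain counterpart of the hard-core-boson method of scattering theory [9,10].

Put $p_\pm(t)=b\,u_\pm(t)u_\pm(t-\tau)$. Applying $d/dt+\Gamma$ to the second equality in Equation (8) gives

$$f=(p_++p_-)+(p_+-p_-)*f.\tag{9}$$

Since $p_\pm$ vanish for $t<\tau$, iteration of Equation (9) terminates at any finite time. For example,

$$f=2b\,e^{\gamma\tau}e^{-\Gamma t},\qquad c_e=e^{-\Gamma t}\big[1+b^2e^{\Gamma\tau}(t-\tau)^2\big]\qquad(\tau<t<2\tau).\tag{10}$$

The law $c_e=e^{-\Gamma t}$ of [6,15] therefore fails as soon as $t>\tau$. The decay is initially accelerated at $\cos\phi=0$, in agreement with the numerical observation in [16].

Equation (8) can also be solved for all times at once. Let a tilde denote the Laplace transform with variable $s$, and set

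$$x=(\gamma+s/2)\tau,\quad v=we^{-x},\quad y^2=x^2-v^2,\quad\Delta(x)=x\cosh y+y\sinh y.\tag{11}$$

Then (see Appendix A)

$$\tilde f(s)=\frac{v}{\Delta(x)},\qquad \tilde c_e(s)=\frac{\tau}{2}\,\frac{\cosh y+(x/y)\sinh y}{\Delta(x)}.\tag{12}$$

These expressions are even in $y$ and hence meromorphic in $s$. Closed forms of a related type occur in two-photon scattering [11].

Let $n_\pm(t)=\langle\Phi_\pm(t)|\Phi_\pm(t)\rangle$, which is explicit by Equations (5) and (7). Conservation of the excitation number and the identity $S_\pm^\dagger S_\pm=|\pm\rangle\langle\pm|+|e\rangle\langle e|$ give, for any initial atomic state,

$$\begin{aligned}
\rho_{ee}&=|c_e|^2\rho_{ee}(0),\qquad \rho_{eg}=c_e\,\rho_{eg}(0),\qquad\rho_{e\pm}=c_eu_\pm^*\,\rho_{e\pm}(0),\\
\rho_{\pm\pm}&=|u_\pm|^2\rho_{\pm\pm}(0)+(n_\pm-|c_e|^2)\rho_{ee}(0),\qquad\rho_{-+}=u_-u_+^*\,\rho_{-+}(0),\\
\rho_{\pm g}&=u_\pm\,\rho_{\pm g}(0)+\big(\langle\chi_\pm(0)|\Phi_\pm(t)\rangle\mp c_eu_\pm^*\big)\rho_{e\pm}(0).
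\end{aligned}\tag{13}$$

The last line follows from $\langle S_\pm\rangle=\rho_{\pm g}\pm\rho_{e\pm}$, and normalization fixes $\rho_{gg}$.

### 3.2. Decay rates of one and two excitations

Let $x_0=\xi_0+i\theta_0=W_0(w)$, where $W_0$ is the principal Lambert function, and define

$$z_0=\frac{x_0}{\tau}-\gamma=-\lambda+i\nu,\qquad Z=\frac1{1+x_0}.\tag{14}$$

Appendix B shows that $0\le\lambda<\gamma$, with $\lambda=0$ only for $\kappa=1$ and $\phi=0$, and that $\nu\ne0$ when $\phi\ne0$. It also shows that

$$u_-=Ze^{z_0t}+O(e^{-(\lambda+\epsilon)t}),\qquad u_+=\begin{cases}O(e^{-(\lambda+\epsilon)t}),&\cos\phi\ne0,\\ u_-^*,&\cos\phi=0.\end{cases}\tag{15}$$

Here and below $\epsilon>0$ depends only on $\Gamma$, $\tau$, $\kappa$ and $\phi$, and may be decreased from one formula to the next.

Two harmonic oscillators could place both quanta in the slowest mode, giving a two-excitation amplitude of order $e^{-2\lambda t}$. Two-level atoms always decay faster than this.

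**Theorem 1.** *For all $\tau>0$, $0<\kappa\le1$ and $\phi$, the function $\Delta$ has no zero with $\mathrm{Re}\,x\ge\xi_0$. Consequently*

$$c_e(t),\ f(t)=O(e^{-(2\lambda+\epsilon)t}).\tag{16}$$

The proof is given in Appendix B. Inserting Equations (15) and (16) in Equation (7), we find

$$|\Phi_-(t)\rangle=-Ze^{z_0t}|\Psi\rangle+O(e^{-(\lambda+\epsilon)t}),\qquad|\Psi\rangle=|\chi_-(0)\rangle-\int_0^\infty dt\,e^{-z_0t}f(t)|\chi_-(t)\rangle .$$

The integral converges in norm by Theorem 1. With $N=\langle\Psi|\Psi\rangle$ it follows that

$$n_-=N|Z|^2e^{-2\lambda t}+O(e^{-(2\lambda+\epsilon)t}),\qquad n_+=\begin{cases}O(e^{-(2\lambda+\epsilon)t}),&\cos\phi\ne0,\\ n_-,&\cos\phi=0.\end{cases}\tag{17}$$

For the last case, note that $b$ is imaginary and $p_-=-p_+^*$, so $f$ is imaginary by Equation (9). The expressions for the real numbers $n_+$ and $n_-$ are then complex conjugates of each other.

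To evaluate $N$ we use $|\chi_-(t)\rangle=e^{iHt}|\chi_-(0)\rangle$. The spectral density of $H$ in this state is $\pi^{-1}\mathrm{Re}\,\tilde u_-(-i\omega)$, so

$$N=\frac{\gamma}{\pi}\int_{-\infty}^{\infty}d\omega\,\frac{1-\kappa\cos(\phi+\omega\tau)}{|\gamma-i\omega-be^{i\omega\tau}|^2}\,\big|1-\tilde f(z_0-i\omega)\big|^2.\tag{18}$$

For $\lambda=0$ the spectrum also has a point mass at $\omega=0$. It does not contribute, because Equation (12) then gives $\tilde f(0)=1$.

The first factor of the integrand is positive almost everywhere, and $\tilde f(z_0-i\omega)\to0$ as $|\omega|\to\infty$. Hence **$N>0$ for all parameters**.

### 3.3. Entanglement dynamics

We measure entanglement by the concurrence $C$ [19]. For X states, whose only nonzero coherences in the product basis are $\rho_{eg}$ and $\rho_{23}$, it equals [20]

$$C=2\max\{0,\ |\rho_{eg}|-\sqrt{\rho_{22}\rho_{33}},\ |\rho_{23}|-\sqrt{\rho_{gg}\rho_{ee}}\}.\tag{19}$$

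Equation (13) preserves the X form. For general states we use the estimate

$$\big|\,C-2|\rho_{23}|\,\big|\le2\sqrt{\rho_{ee}},\qquad\text{where}\quad 2|\rho_{23}|=\sqrt{(\rho_{--}-\rho_{++})^2+4(\mathrm{Im}\,\rho_{-+})^2}.\tag{20}$$

To prove it, write $\rho=VV^\dagger$ and let $r_g,r_2,r_3,r_e$ be the rows of $V$. By [19], $C=\max\{0,s_1-s_2-s_3-s_4\}$, where the $s_i$ are the singular values, in decreasing order, of

$$(r_2^Tr_3+r_3^Tr_2)-(r_g^Tr_e+r_e^Tr_g).$$

The first bracket has singular values $\sqrt{\rho_{22}\rho_{33}}\pm|\rho_{23}|$, $0$, $0$. The second has trace norm at most $2\sqrt{\rho_{gg}\rho_{ee}}$. Mirsky's inequality $\sum_i|s_i(A)-s_i(B)|\le\|A-B\|_1$ [21] now gives Equation (20).

#### 3.3.1. Arbitrary initial state

We call the atoms *eventually separable* if $C(t)=0$ for all sufficiently large $t$.

**Theorem 2.** *Let $\tau>0$ and $0<\kappa\le1$, and let $\rho(0)$ be any state other than $|g\rangle\langle g|$.*

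*(a) If $\cos\phi\neq0$, then*

$$C(t)=|Z|^2\big[\rho_{--}(0)+N\rho_{ee}(0)\big]e^{-2\lambda t}+O(e^{-(2\lambda+\epsilon)t}).\tag{21}$$

*If the bracket is nonzero, the atoms are entangled at all sufficiently late times. If it is zero, $C(t)=\rho_{++}(0)|u_+(t)|^2$, which vanishes only at isolated times. Thus the atoms are never eventually separable.*

*(b) If $\cos\phi=0$, put $\delta=\rho_{--}(0)-\rho_{++}(0)$ and $\zeta=\rho_{-+}(0)$. Then*

$$C(t)=|Z|^2e^{-2\lambda t}\sqrt{\delta^2+4|\zeta|^2\sin^2\!\big(2\nu t+\arg(Z^2\zeta)\big)}+O(e^{-(2\lambda+\epsilon)t}).\tag{22}$$

*(c) The conditions*

$$\cos\phi=0,\qquad\rho_{22}(0)=\rho_{33}(0),\qquad\rho_{23}(0)=0\tag{23}$$

*are necessary for eventual separability. For X states they are also sufficient.*

*Proof.* Equations (13), (16) and (20) give $C=2|\rho_{23}|+O(e^{-(2\lambda+\epsilon)t})$. Substituting Equations (13), (15) and (17) yields Equations (21) and (22).

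Since $N>0$, the bracket in Equation (21) vanishes only when $\rho(0)$ is supported on the span of $|g\rangle$ and $|+\rangle$. In that case $\rho_{++}(0)>0$ and $\rho_{ee}=0$, so Equation (20) gives $C=\rho_{++}(0)|u_+|^2$. On each interval $[n\tau,(n+1)\tau]$ the function $e^{\gamma t}u_+$ is a nonzero polynomial, so its zeros are isolated. This proves (a) and (b).

The last two conditions in (23) are equivalent to $\delta=\zeta=0$. Necessity therefore follows from (a), (b) and $\nu\ne0$.

For sufficiency, take an X state satisfying (23). Since $|u_+|=|u_-|$ and $n_+=n_-$, Equation (13) gives $\rho_{23}(t)=0$ at all times. If $\rho_{ee}(0)=0$, then $\rho_{eg}=0$ as well, and $C=0$. Otherwise

$$\sqrt{\rho_{22}\rho_{33}}\ge(n_--|c_e|^2)\rho_{ee}(0)\sim N|Z|^2\rho_{ee}(0)\,e^{-2\lambda t},$$

whereas $|\rho_{eg}|\le|c_e|=O(e^{-(2\lambda+\epsilon)t})$. Equation (19) then vanishes for all large $t$. ∎

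Retardation can therefore reverse the Markovian prediction. Consider $\psi_g|g\rangle+\psi_e|e\rangle$ at $\cos\phi=0$. For $|\psi_g|\ge|\psi_e|>0$ the master equation of [6] gives

$$C=2|\psi_e|e^{-\Gamma t}\big[|\psi_g|-|\psi_e|(1-e^{-\Gamma t})\big],$$

which is positive at all times. By Theorem 2(c), every one of these states suffers permanent ESD for any nonzero delay and coupling.

#### 3.3.2. One atom initially excited

For the initial state $|e_1,g_2\rangle$, Equations (13) and (20) reduce to the one-excitation expression $C=\frac12|u_-^2-u_+^2|$. Entanglement is born at $t=\tau$ and afterwards vanishes only at isolated times. For $\cos\phi=0$ we have $C=|\mathrm{Im}\,u_-^2|$, which has infinitely many zeros by Equation (15). The zeros and revivals reported in [6] for large $\kappa$ thus occur for every $\kappa>0$.

#### 3.3.3. Both atoms initially excited

For $\rho_{ee}(0)=1$, Equation (19) becomes

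$$C=\max\{0,\ |n_--n_+|-2|c_e|\sqrt{\rho_{gg}}\},\qquad\rho_{gg}=1-n_+-n_-+|c_e|^2.\tag{24}$$

This is zero for $t\le\tau$, and it is zero at all times if $\cos\phi=0$. Together with Theorem 2(a), this shows that **ESB occurs if and only if $\cos\phi\ne0$**. There is no minimum efficiency and no maximum distance.

The birth time $t_b=\inf\{t:C(t)>0\}$ has a simple weak-coupling form. At fixed $\Gamma$, $\tau$ and $\phi$ (see Appendix C),

$$t_b=\frac{\ln(1+\sqrt2)}{\kappa\Gamma|\cos\phi|}\,e^{-\Gamma\tau/2}\,[1+o(1)],\qquad\kappa\to0.\tag{25}$$

In this limit a longer delay brings the birth forward.

For an ideal element with $\omega_0\tau=n\pi$ we have $\lambda=0$ and $Z=1/(1+\gamma\tau)$, so the concurrence tends to a constant. Put $h(t)=\sqrt\gamma\,[u_-(t)-u_-(t-\tau)]$. The weight multiplying $|1-\tilde f|^2$ in Equation (18) is then $|\tilde h(-i\omega)|^2/2\pi$, and Plancherel's theorem gives

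$$C_\infty=\frac1{(1+\gamma\tau)^2}\int_0^\infty dt\,[h-f*h]^2.\tag{26}$$

For $t<\tau$ the integrand is $\gamma e^{-\Gamma t}$, and this interval contributes

$$C_\infty^{(0)}=\frac{1-e^{-\Gamma\tau}}{2(1+\Gamma\tau/2)^2}.\tag{27}$$

This is precisely the stationary concurrence reported in [15], whose maximum is $0.141$. It is only the first term of a sum of nonnegative contributions. On the next interval, $t=\tau+l/\gamma$ with $0<l<\gamma\tau$, Equations (6) and (10) give

$$h-f*h=-\sqrt\gamma\,e^{-l}q(l),\qquad q(l)=1+e^{-\gamma\tau}-l-2e^{-\gamma\tau-l}.$$

Since $q(0)>0$, we obtain for every delay

$$C_\infty\ge C_\infty^{(0)}+\frac1{(1+\gamma\tau)^2}\int_0^{\gamma\tau}dl\,e^{-2l}q(l)^2>C_\infty^{(0)}.\tag{28}$$

For example, at $\Gamma\tau=1$ the concave function $q$ exceeds $0.37$ at both ends of $[0,\frac12]$. Hence

$$C_\infty>\tfrac29(1-e^{-1})(1+0.37^2)>0.159.$$

At long delay the difference is larger. Appendix C shows that

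$$\liminf_{\Gamma\tau\to\infty}\ C_\infty/C_\infty^{(0)}\ge2.\tag{29}$$

## 4. Summary and conclusions

We have obtained the exact reduced dynamics of two distant atoms coupled by an optical element, for arbitrary delay, efficiency and initial state. The doubly excited amplitude always decays faster than the slowest one-excitation population. As a result, ESD can be permanent only at $\omega_0\tau=(n+\frac12)\pi$, and only if the one-excitation block of the initial state is proportional to the identity. For X states this criterion is necessary and sufficient. At every other phase, all initial states except the ground state are entangled at arbitrarily late times. For two excited atoms we have also found the weak-coupling birth time and the exact stationary concurrence.

These results concern identical atoms in a vacuum, without dephasing, and the late-time concurrence may be very small when $\lambda>0$. One case is not decided here. For states that satisfy (23) but are not of X form, we have shown only that $C=O(e^{-(2\lambda+\epsilon)t})$.

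## Appendix A. Derivation of Equation (12)

Let $A_\pm(s)$ be the Laplace transform of $u_\pm^2$. We evaluate it by the autocorrelation method for linear delay equations [22].

Take $s$ real and large, put $k=e^{-st/2}u_\pm$, and measure time in units of $\tau$. Then $k'(t)=-xk(t)\mp vk(t-1)$ and $k(0)=1$. The function $M(l)=\int_0^\infty k(t)k(t+l)\,dt$ is even, and

$$M(0)=A_\pm/\tau,\qquad M'(0^+)=\int_0^\infty kk'\,dt=-\tfrac12 .$$

For $0<l<1$ it satisfies

$$M'(l)=-xM(l)\mp vM(1-l).\tag{30}$$

A second differentiation gives $M''=y^2M$, so $M(l)=M(0)\cosh yl-\sinh(yl)/2y$. Write $K=\cosh y$ and $J=(\sinh y)/y$. Equation (30) at $l=0^+$ then yields

$$A_\pm=\frac\tau2\,\frac{1\pm vJ}{x\pm vK}.$$

Equation (8) reads $\tilde c_e=A_+(1+\tilde f)=A_-(1-\tilde f)$. Therefore

$$\tilde c_e=\frac{2}{A_+^{-1}+A_-^{-1}}=\frac\tau2\,\frac{1-v^2J^2}{x-v^2KJ},\qquad\tilde f=\frac{A_+^{-1}-A_-^{-1}}{A_+^{-1}+A_-^{-1}}=\frac{v(K-xJ)}{x-v^2KJ}.$$

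Since $K^2-y^2J^2=1$, we have

$$1-v^2J^2=(K-xJ)(K+xJ),\qquad x-v^2KJ=(K-xJ)\Delta .$$

Cancelling $K-xJ$ and continuing analytically in $s$ gives Equation (12).

## Appendix B. Derivation of Equation (15) and proof of Theorem 1

*One excitation.* With $x=(z+\gamma)\tau$ we have $\tilde u_\pm(z)=\tau/(x\pm we^{-x})$. The dominance of the principal Lambert branch for a single delay equation is known [23]. We give a direct argument that compares both signs.

A pole $x=\xi+i\theta$ with $\xi>0$ satisfies

$$\theta^2=|w|^2e^{-2\xi}-\xi^2,\qquad\vartheta(x):=\theta+\arctan(\theta/\xi)=\phi+m\pi.$$

Even $m$ give the poles of $\tilde u_-$ and odd $m$ those of $\tilde u_+$. Along the curve defined by the first equation, $|\vartheta|$ decreases strictly from $|w|+\pi/2$ to $0$ as $\xi$ increases. The largest real part therefore belongs to the smallest $|\phi+m\pi|$, which is attained at $m=0$. This pole is $x_0$, and

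$$\xi_0>0,\qquad|x_0|=|w|e^{-\xi_0},\qquad|\theta_0|+\arctan(|\theta_0|/\xi_0)=|\phi|\le\pi/2.\tag{31}$$

It is simple, with residue $Z$. All other poles lie strictly to its left, except for the conjugate pole of $\tilde u_+$ when $|\phi|=\pi/2$.

Equation (31) shows that $\theta_0=0$ only for $\phi=0$. It also gives $\xi_0e^{\xi_0}\le|w|\le\gamma\tau e^{\gamma\tau}$, with equality throughout only for $\phi=0$ and $\kappa=1$. These are the stated properties of $\nu$ and $\lambda$.

In $\mathrm{Re}\,x\ge0$ there are finitely many poles, and $\tilde u_\pm=\tau/x+O(|x|^{-2})$ at infinity. The first term is the transform of $e^{-\gamma t}$. Shifting the inversion contour for the remainder just past $x_0$ gives Equation (15).

*Two excitations.* Suppose that $\Delta(x)=0$ at $x=\xi+i\theta$ with $\xi\ge\xi_0$. Conjugating $x$ and $w$ if necessary, we may assume $\theta\ge0$.

On $[0,1]$ the function $Y(l)=\cosh yl$ satisfies

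$$Y''=y^2Y,\qquad Y'(0)=0,\qquad Y'(1)=-xY(1).$$

Multiplying by $Y^*$ and integrating by parts gives $y^2=-\alpha x-\beta$, where

$$\alpha=\frac{|Y(1)|^2}{\|Y\|^2},\qquad\beta=\frac{\|Y'\|^2}{\|Y\|^2}\ge0,$$

and the norms are those of $L^2(0,1)$. Moreover $\alpha>0$, because $Y(1)=0$ would imply $Y'(1)=0$ and hence $Y\equiv0$. By Equations (11) and (31),

$$P:=x^2+\alpha x+\beta=w^2e^{-2x},\qquad|P|\le|w|^2e^{-2\xi_0}=|x_0|^2.\tag{32}$$

We contradict this bound in two cases.

**Case $\theta<\xi$.** The nonzero terms of $P$ have arguments in $[0,2\arg x]\subset[0,\pi/2)$. Hence $|P|>|x|^2$ and $0\le\arg P\le2\arg x$.

By Equation (32), the nonnegative number $\theta+\frac12\arg P$ is congruent to $\phi$ modulo $\pi$. It is therefore at least $|\phi|$, and

$$|\theta_0|+\arctan\frac{|\theta_0|}{\xi_0}=|\phi|\le\theta+\arctan\frac\theta\xi\le\theta+\arctan\frac{\theta}{\xi_0}.$$

Thus $|\theta_0|\le\theta$, which gives $|P|>|x|^2\ge|x_0|^2$. This contradicts Equation (32).

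**Case $\theta\ge\xi$.** Put $r=|x|\ge\sqrt2\,\xi$. For any $m>0$, the identity $Y(l)=Y(1)-\int_l^1Y'$ and the Cauchy–Schwarz inequality give

$$|Y(l)|^2\le(m^{-1}+1-l)\,\big(m|Y(1)|^2+\|Y'\|^2\big).$$

Integrating over $l$ yields $\alpha+\beta/m\ge2/(2+m)$. Choosing $m=r^2/\xi$, we find

$$|P|\ge r\,\mathrm{Re}\Big(x+\alpha+\frac\beta x\Big)\ge r\Big(\xi+\frac{2\xi}{2\xi+r^2}\Big)\ge\xi\Big(r+\frac2{r+\sqrt2}\Big).$$

The inequality of arithmetic and geometric means now gives

$$\frac{|P|}{\xi}-\xi\ge\Big(1-\frac1{\sqrt2}\Big)r+\frac2{r+\sqrt2}\ge2\sqrt{2-\sqrt2}-(\sqrt2-1)>1.$$

Hence $|P|>\xi^2+\xi\ge\xi_0^2+\xi_0$.

On the other hand, if $\theta_0\ne0$, Equation (31) gives $|\theta_0|\le\arctan(\xi_0/|\theta_0|)\le\xi_0/|\theta_0|$. So $\theta_0^2\le\xi_0$ in all cases, and $|x_0|^2\le\xi_0^2+\xi_0<|P|$. This again contradicts Equation (32).

*Decay in time.* In $\mathrm{Re}\,x\ge0$ the quantity $v$ is bounded, so for large $|x|$ we may take $y=x+O(|x|^{-1})$. Then, uniformly in this half-plane,

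$$\Delta=xe^x[1+O(|x|^{-1})],\qquad\tilde c_e=\frac\tau{2x}+O(|x|^{-2}),\qquad\tilde f=\frac{we^{-2x}}x+O(|x|^{-2}).$$

The entire function $\Delta$ therefore has finitely many zeros there. By the two cases above, it has none in $\mathrm{Re}\,x\ge\xi_1$ for some $0<\xi_1<\xi_0$.

The leading terms of $\tilde c_e$ and $\tilde f$ are transforms of functions that are $O(e^{-\Gamma t})$, and $\Gamma>2\lambda$. For the remainders we shift the inversion contour to $\mathrm{Re}\,x=\xi_1$, where they are absolutely integrable. On this line $\mathrm{Re}\,s=-2\lambda-2(\xi_0-\xi_1)/\tau$, which proves Equation (16). ∎

## Appendix C. Derivation of Equations (25) and (29)

*Weak coupling.* Put $\eta=be^{\gamma\tau}=O(\kappa)$ and fix $T>0$. All estimates below are uniform for $\tau<t\le T/\kappa$.

The function $U_\pm=e^{\gamma t}u_\pm$ obeys $\dot U_\pm=\mp\eta U_\pm(t-\tau)$, so Gronwall's inequality gives $U_\pm=e^{\mp\eta t}+O(\kappa)$. Hence $e^{\Gamma t}p_\pm=\eta[e^{\mp2\eta t}+O(\kappa)]$.

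Write Equation (9) in terms of $F=e^{\Gamma t}f/\eta$. Its kernel is $O(\kappa)$, and its leading form,

$$F=2\cosh2\eta t-2\eta\,(\sinh2\eta t)*F,$$

is solved by $F=2$. The difference $F-2$ therefore solves a Volterra equation whose source is $O(1)$ on $[0,\tau]$ and $O(\kappa)$ afterwards. Gronwall's inequality gives $F=2+O(\kappa)$ for $t>\tau$.

Equation (8) now yields $e^{\Gamma t}c_e=1+O(\kappa)$. The integral in Equation (7) has norm $O(\kappa)e^{-\gamma t}$, so $e^{\Gamma t}n_\pm=e^{\mp2t\,\mathrm{Re}\,\eta}+O(\kappa)$. Therefore

$$e^{\Gamma t}\big[|n_--n_+|-2|c_e|\sqrt{\rho_{gg}}\big]=2\sinh(2t\,\mathrm{Re}\,\eta)-2(1-e^{-\Gamma t})+o(1).$$

For $T$ large enough, this first becomes positive at $2t\,\mathrm{Re}\,\eta=\ln(1+\sqrt2)+o(1)$. Since $2\,\mathrm{Re}\,\eta=\kappa\Gamma e^{\Gamma\tau/2}\cos\phi$, Equation (25) follows.

*Long delay.* Take $\kappa=1$, $\phi=0$ and units in which $\gamma=1$. Then

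$$u_\pm=\sum_n(\mp1)^n\pi_n(t-n\tau),\qquad \pi_n(t)=\frac{t^ne^{-t}}{n!}\quad(t\ge0).$$

Fix an integer $n_0$ and let $\tau\to\infty$. The sum $p_++p_-$ contains only products $\pi_m(t-m\tau)\,\pi_n(t-(n+1)\tau)$ with $m+n$ even. The two pulses in each product are displaced by at least $\tau$, so $p_++p_-\to0$ in $L^1(0,n_0\tau)$.

The kernel $p_+-p_-$ stays bounded in that norm, and Equation (9) terminates after at most $n_0$ iterations. Hence $f\to0$ in $L^1(0,n_0\tau)$ and $f*h\to0$ in $L^2(0,n_0\tau)$.

On the $n$th interval, $h$ tends in $L^2$ to the pulse $\pi_n-\pi_{n-1}$, with $\pi_{-1}=0$. Since $n_0$ is arbitrary, Plancherel's theorem gives

$$\liminf_{\tau\to\infty}\int_0^\infty[h-f*h]^2dt\ \ge\ \frac12+\sum_{n\ge1}\int\frac{d\omega}{2\pi}\frac{\omega^2}{(1+\omega^2)^{n+1}}=1.$$

Equation (27) retains only the term $\frac12$, and Equation (29) follows.
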